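\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\area}{\operatorname{area}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{teo}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{The total absolute curvature of surfaces in hyperbolic space and the
area of graphs in de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the total absolute curvature of a closed surface in hyperbolic
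3-space in terms of its topology and the area of its convex hull. The bound is
optimal for every genus and every value of the area. It follows from a sharp
estimate for space-like graphs in de Sitter space. As a consequence, a closed
surface of total absolute curvature less than $6\pi$ is a sphere, and $6\pi$ is
the infimum among embedded surfaces of any given positive genus. In particular,
the Chern--Lashof inequality fails for tori.
\end{abstract}

\section{Introduction}
Take a closed connected surface $\Sigma$ immersed in euclidean 3-space, and let
$K$ be the product of its principal curvatures. A generic height function on
$\Sigma$ has a maximum, a minimum, and at least $\beta=2-\chi(\Sigma)$ saddles.
Averaging over all directions gives the inequality of Chern and Lashof \cite{CL}
\begin{equation}\label{cl}
\int_\Sigma |K|\geq 2\pi(2+\beta).
\end{equation}
The left side is the \emph{total absolute curvature} of $\Sigma$. It is at least
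$8\pi$ for a torus, and a surface for which it is less than $6\pi$ is a sphere.

The same integral makes sense in hyperbolic space $\Hy^3$, with $K$ still the
product of the principal curvatures. The question of what becomes of \eqref{cl}
outside euclidean space goes back to Willmore and Saleemi \cite{WS}. In $\Hy^3$,
the points of $\Sigma$ on the boundary of its convex hull contribute $4\pi+A$,
where $A$ is the area of that boundary. This bound does not see the topology.
Teufel \cite{Te} proved a version of \eqref{cl} whose constant degenerates with
the radius of a ball containing $\Sigma$. Langevin and Solanes \cite{LS03} then
showed that \eqref{cl} itself is false in $\Hy^3$, by examples of higher genus
(see also \cite{So}, where tight tori are studied). As far as we know, two
questions have remained open since: whether \eqref{cl} holds for tori, and what
the best bound is for a given genus. The following result answers both.

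\begin{teo}
Let $\Sigma$ be a closed connected surface immersed in $\Hy^3$, let
$\beta=2-\chi(\Sigma)$, and let $A$ be the area of the boundary of its convex
hull. Then
\[
\int_\Sigma|K|\ \geq\ 4\pi+A+\beta\,\max(2\pi-A,\,0).
\]
For every genus $g\geq1$ and every $A>0$, the bound with $\beta=2g$ is approached
by embedded surfaces of genus $g$.
\end{teo}

When $A$ tends to $0$ we recover \eqref{cl}. For $\beta\geq1$ the minimum of the
right side is $6\pi$. Thus the euclidean criterion for being a sphere survives,
with the same constant. On the other hand, there are embedded tori, and embedded
surfaces of any higher genus, with total absolute curvature as close to $6\pi$ as
we wish. The tori surround a M\"obius band folded onto an almost ideal triangle.

The method has a parallel in the work of Langevin and Solanes on canal surfaces
\cite{LS11}. To estimate the length of a closed space-like curve in de Sitter
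space, they pass to a family of lines in a plane, read the length as the total
curvature of the envelope, and apply the Gauss--Bonnet formula. This brings in
the area enclosed by the envelope, counted with winding numbers, and their
hypothesis on the curvature makes these numbers non-negative. We too work in
de Sitter space, with surfaces in place of curves. The total absolute curvature is the area swept in de
Sitter space by the tangent planes of $\Sigma$. From these planes we extract
closed space-like graphs, and we express the area of each graph through the areas
enclosed by plane envelopes. The envelopes that come from saddles may have cusps
and negative winding numbers. The main point is that the negative area is at most
twice the area of any convex set containing the envelope.

\section{Preliminaries}
We use the Klein model, in which $\Hy^3$ is the open unit ball $B\subset\R^3$ and
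hyperbolic planes and convex sets are the euclidean ones. A dot denotes the
euclidean scalar product, and $\dd u$ is the area element of the unit sphere
$\Sp^2$. Surfaces are smooth unless otherwise stated.

Endow $\R^3\times\R$ with the Lorentz form of signature $(+,+,+,-)$. A point
$x\in B$ corresponds to the unit time-like vector $(x,1)/\sqrt{1-|x|^2}$. The unit
space-like vectors form the \emph{de Sitter space} $\Lambda^3$, which is the space
of oriented planes of $\Hy^3$. The plane $x\cdot u=\sin\psi$, with $u\in\Sp^2$ and
$|\psi|<\pi/2$, corresponds to $(u,\sin\psi)/\cos\psi$. In these coordinates the
metric of $\Lambda^3$ is
\begin{equation}\label{metric}
\frac{|\dd u|^2-\dd\psi^2}{\cos^2\psi}.
\end{equation}
Fixing $u$ gives a time-like line, that is, a family of nested half-spaces. We
will consider graphs that meet each of these lines once.

\begin{definition}
Let $C\subset B$ be compact and convex. A \emph{support function with envelope in
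$C$} is a Lipschitz function $h:\R^3\to\R$, positively homogeneous of degree one,
such that $\nabla h(u)\in C$ for almost every $u$. Its \emph{graph} is the set of
planes $x\cdot u=h(u)$, $u\in\Sp^2$.
\end{definition}

No convexity is required of $h$. The point $\nabla h(u)$ is where the plane
touches the envelope of the family. These envelopes are the hedgehogs of
\cite{LLR}. On $\Sp^2$ write $h=\sin\psi$, and let $\nabla\psi$ be the spherical
gradient. Then
\begin{equation}\label{contact}
x:=\nabla h(u)=\sin\psi\;u+\cos\psi\;\nabla\psi,\qquad
1-|x|^2=\cos^2\psi\,(1-|\nabla\psi|^2).
\end{equation}
Hence $|\nabla\psi|<1$ and the graph is space-like. By \eqref{metric} its area is
\begin{equation}\label{area}
\AAA(h)=\int_{\Sp^2}\frac{\sqrt{1-|\nabla\psi|^2}}{\cos^2\psi}\,\dd u
=\int_{\Sp^2}w(\nabla h(u),u)\,\dd u,
\end{equation}
where
\[
w(x,u)=\frac{\sqrt{1-|x|^2}}{(1-(x\cdot u)^2)^{3/2}}.
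\]
The function $w$ is continuous on $B\times\Sp^2$ and even in $u$.

\medskip
Let $x:\Sigma\to B$ be an immersion of a closed surface, and put
$f_u(p)=x(p)\cdot u$. A point $p$ is critical for $f_u$ when $u$ is the euclidean
normal at $p$. In that case $f_u-f_u(p)$ is a smooth positive multiple of the
signed hyperbolic distance to the tangent plane at $p$. So $p$ is a
non-degenerate extremum if $K(p)>0$, a non-degenerate saddle if $K(p)<0$, and is
degenerate if $K(p)=0$. By Sard's theorem, $f_u$ is a Morse function for $u$ in an
open set of full measure. Write $K^\pm=\max(\pm K,0)$. The next two lemmas are
standard (cf.\ \cite{LS03,So}).

\begin{lemma}\label{count}
For a closed immersed surface,
\[
2\int_\Sigma K^-=\int_{\Sp^2}\sum_{p}w(x(p),u)\,\dd u,
\]
where $p$ runs over the saddles of $f_u$. The same formula holds for $K^+$, with
$p$ running over the local extrema.
\end{lemma}
\begin{proof}
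The pairs $(p,u)$ with $p$ critical for $f_u$ form a double cover of $\Sigma$.
Sending such a pair to its oriented tangent plane gives the Gauss map into
$\Lambda^3$. This map pulls back \eqref{metric} to the third fundamental form,
whose area element is $|K|$ times that of $\Sigma$. Where $K\neq0$ we may use $u$
as a local coordinate. The image is then the graph of $h(u)=x(p(u))\cdot u$, and
$\nabla h(u)=x(p(u))$ because $\dd x\cdot u=0$. The area element is therefore
$w(x(p),u)\,\dd u$, and it remains to integrate over $K<0$ or over $K>0$.
\end{proof}

For a compact convex set $C\subset B$, let $A(C)$ be the hyperbolic area of its
boundary. If $C$ lies in a plane, this means twice the area of $C$. The function
$A$ is continuous for the Hausdorff distance. We denote by
$h_C(u)=\max_{x\in C}x\cdot u$ the usual support function of $C$.

\begin{lemma}\label{convex}
$\AAA(h_C)=4\pi+A(C)$.
\end{lemma}
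\begin{proof}
Suppose $\partial C$ is smooth with $K>0$. The graph of $h_C$ is its Gauss image,
so $\AAA(h_C)=\int_{\partial C}K$. The intrinsic curvature of $\partial C$ is
$K-1$, and the Gauss--Bonnet formula gives the result. A general $C$ is a limit of
such bodies. The gradients of their support functions converge almost everywhere,
so we can pass to the limit in \eqref{area}.
\end{proof}

\section{Examples}\label{examples}
If $C$ is a point, then $h_C$ is linear and its graph has area $4\pi$. Graphs of
smaller area are easy to find. Let $T\subset B$ be a triangle with vertices
$x_1,x_2,x_3$, and consider the largest, the middle and the smallest of the three
numbers $x_i\cdot u$. These are support functions with envelope in $T$. At almost
every $u$ their gradients are the three vertices in some order, so their areas add
up to $12\pi$. The largest is $h_T(u)$ and the smallest is $-h_T(-u)$, and both
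have area $4\pi+A(T)$. Hence the middle one, $h$, has
\begin{equation}\label{median}
\AAA(h)=4\pi-2A(T).
\end{equation}
This tends to $0$ as $T$ becomes ideal, since $A(T)$ tends to $2\pi$.

Next we build surfaces whose saddles behave like this middle function. They are
thin tubes around surfaces with boundary.

\begin{lemma}\label{tube}
Let $M\subset\Hy^3$ be a compact connected embedded surface with $K\equiv0$ and
non-empty smooth boundary. Let $\kappa$ be the curvature vector of $\partial M$ in
$\Hy^3$. There are closed connected embedded surfaces of Euler characteristic
$2\chi(M)$, converging to $M$ in the Hausdorff distance, whose total absolute
curvatures tend to $2\int_{\partial M}|\kappa|\,\dd s$.
\end{lemma}
\begin{proof}
For small $r$, the points at distance $r$ from $M$ form a connected embedded
$C^{1,1}$ surface $M_r$, with $\chi(M_r)=2\chi(M)$. It consists of two smooth
pieces. One is parametrized by the unit normals $\nu$ of $M$. The other is
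parametrized by the outer half-circles of unit normals $\nu$ of $\partial M$. In
the hyperboloid model, the Gauss map at the point given by $(p,\nu)$ is
$\cosh r\;\nu+\sinh r\;p$.

As $r\to0$, the area element of this map converges uniformly on each piece. On the
first piece the limit is $0$, since $K\equiv 0$. On the second it is
$|\langle\kappa,\nu\rangle|\,\dd s\,\dd\varphi$, where $\varphi$ is the angle along
the half-circle. The integral of $|\langle\kappa,\nu\rangle|$ over any half-circle
is $2|\kappa|$. This gives the stated limit for $M_r$.

Finally, mollifying the distance to $M$ gives smooth level surfaces that converge
to $M_r$ in the $C^1$ topology. Their second derivatives stay bounded and converge
away from the curve where the two pieces meet. So their total absolute curvatures
converge to that of $M_r$.
\end{proof}

For $g=1$ and $P=T$, the surface $M$ in the next proof is a trimmed version of the
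triangular paper M\"obius band (cf.\ \cite{HW}). The use of a large area to save
curvature is already present in \cite{LS03}.

\begin{proposition}\label{folded}
Let $T$ be a compact triangle in a plane of $\Hy^3$. Let $P$ be either $T$, or a
compact convex polygon obtained by attaching a polygon to one side of $T$. For
every $g\geq1$ there are embedded surfaces of genus $g$ whose convex hulls tend to
$P$, and whose total absolute curvatures tend to
\[
4\pi+2\area(P)+4g\,(\pi-\area(T)).
\]
\end{proposition}
\begin{proof}
Place $P$ in a horizontal plane through the centre of $B$. Call $e_1,e_2,e_3$ the
sides of $T$, with $e_1$ the side to which the polygon is attached. Let $d=2g+1$,
and let $\varepsilon>0$ be small. We take $d$ horizontal \emph{layers}, the $i$-th
at euclidean height $\varepsilon i$. The first is a translate of $P$ and the others
are translates of $T$. Along each side we pair all the layers but one:
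\[
\begin{array}{lll}
e_1:&(2,3),(4,5),\dots,(d-1,d),&\text{layer $1$ is free;}\\
e_2:&(1,2),(3,4),\dots,(d-2,d-1),&\text{layer $d$ is free;}\\
e_3:&(1,d),(2,d-1),\dots,(g,g+2),&\text{layer $g+1$ is free.}
\end{array}
\]
At each vertex of $T$, using the pairings of its two sides alternately, we run
through all the layers in a single \emph{chain}:
\[
\begin{array}{ll}
e_1\cap e_2:&1,\,2,\,3,\dots,\,d;\\
e_1\cap e_3:&1,\,d,\,d-1,\,2,\,3,\,d-2,\dots,\,g+1;\\
e_2\cap e_3:&d,\,1,\,2,\,d-1,\,d-2,\,3,\dots,\,g+1.
\end{array}
\]

Paired layers are joined by folds. For each pair $i<j$ along a side $e$, choose a
smooth embedded arc $U$ from $(0,i)$ to $(0,j)$ in the half-strip
$\{(y,z):y\geq0,\ i\leq z\leq j\}$. It should be horizontal near its ends and have
$y>0$ in its interior. The pairs along $e$ do not interlace, so their arcs can be
taken disjoint. Let $n_e$ be the outer horizontal unit normal of $e$, and $n_0$ the
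vertical unit vector. The \emph{fold} is the piece of cylinder formed by the points
\[
a+\varepsilon(y\,n_e+z\,n_0),\qquad a\in e,\quad(y,z)\in U.
\]
It continues both layers smoothly and meets no other layer.

Now we trim near the vertices. Fix small positive numbers $s_1,\dots,s_d$ with
$2s_k<s_{k+1}$. Let $v$ be a vertex of $T$, with chain $i_1,\dots,i_d$ and
hyperbolic interior angle $\alpha$. For $k<d$, let $e(k)$ be the side along which
$i_k$ is paired with $i_{k+1}$. Let $e(d)$ be the side along which $i_d$ is free.
These sides alternate, and $e(d)=e(1)$. Call $p_k,q_k$ the points of $e(k)$ at
distances $s_k$ and $2s_k$ from $v$. The corner of the layer $i_1$ is kept. For
$k=1,\dots,d-1$ we do two things.
\begin{itemize}
\item We remove the triangle $vq_kp_{k+1}$ from the layer $i_{k+1}$.
\item We cut the fold from $i_k$ to $i_{k+1}$ along the curve obtained by running
through $U$ while $a$ moves at constant speed from $p_k$ to $q_k$. The part on the
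side of $v$ is discarded.
\end{itemize}
When $\varepsilon$ is small compared with $s_1$, the trimmed folds along different
sides are disjoint. We get a connected embedded surface $M$ with piecewise smooth
boundary. It retracts onto a graph with $d$ vertices and $3g$ edges, so
$\chi(M)=1-g$. It is made of euclidean planes and cylinders, so no height function
has a non-degenerate critical point on it, and $K\equiv0$.

As $\varepsilon\to0$, the curve $\partial M$ converges, arc by arc in the $C^2$
topology, to a closed geodesic polygon in the plane of $P$. This polygon follows
$\partial P$, except for a detour $v,q_1,p_2,q_2,\dots,q_{d-1},p_d$ at each vertex
$v$ of $T$. Its exterior angles at the vertices of $P$ are those of $P$, and add up
to $2\pi+\area(P)$. Let $\delta_k$ be the angle of the triangle $vq_kp_{k+1}$ at
$p_{k+1}$. The exterior angles at $q_k$ and $p_{k+1}$ are
\[
\alpha+\delta_k+\area(vq_kp_{k+1})\qquad\text{and}\qquad\delta_k.
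\]
Let $s_d$ and all the ratios $s_k/s_{k+1}$ tend to $0$. Then $\delta_k\to0$, and
the detour at $v$ contributes $(d-1)\alpha$ in the limit. The three angles of $T$
add up to $\pi-\area(T)$. So the total curvature of $\partial M$, corners included,
can be made arbitrarily close to
\[
2\pi+\area(P)+2g\,(\pi-\area(T)).
\]
Near each corner, $M$ is a sector in a smooth surface with $K\equiv0$. Rounding the
corner inside that surface changes the total curvature as little as we wish. Lemma
\ref{tube} now gives closed embedded surfaces of Euler characteristic $2-2g$ with
the required properties.
\end{proof}

Taking $g=1$ and $P=T$ we get the value $8\pi-2\area(T)$. So every triangle
produces tori that violate \eqref{cl}.

\section{Area of space-like graphs}
The goal of this section is to show that the graphs \eqref{median} are the
smallest possible. We need two lemmas. The first concerns families of lines in the
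euclidean plane.

Put $e=(\cos\theta,\sin\theta)$ and $e^\perp=(-\sin\theta,\cos\theta)$. A smooth
$2\pi$-periodic function $k$ defines the lines $y\cdot e=k(\theta)$. Their envelope
is the closed curve $y(\theta)=ke+k'e^\perp$, which may have cusps. The area it
encloses, counted with winding numbers, is
\[
a(k)=\frac12\int_0^{2\pi}\det(y,y')\,\dd\theta
=\frac12\int_0^{2\pi}(k^2-k'^2)\,\dd\theta.
\]
We write $|D|$ for the euclidean area of a plane set $D$, and $D-D$ for the set of
differences of its points. We use the plane case of the Rogers--Shephard inequality
\cite{RS}: $|D-D|\leq6|D|$ for every compact convex $D\subset\R^2$.

\begin{lemma}\label{plane}
If the envelope lies in a compact convex set $D$, then $a(k)\geq-2|D|$.
\end{lemma}
\begin{proof}
After enlarging $D$ slightly, we may assume that $\partial D$ is smooth and that
the envelope lies in the interior of $D$. The line of parameter $\theta$ meets
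$\partial D$ at two points
\[
z_+=y+b\,e^\perp,\qquad z_-=y-c\,e^\perp,
\]
where $b,c$ are smooth positive functions of $\theta$. Increasing $b$ to a large
constant deforms $z_+$ into a curve close to a large circle, without meeting the
interior of $D$. So $z_+$ runs on $\partial D$ with degree one, and the area it
encloses is $|D|$. Since $z_+'=-b\,e+(k+k''+b')e^\perp$, we have
\[
|D|=\frac12\int_0^{2\pi}\big(k(k+k''+b')+b(k'+b)\big)\,\dd\theta
=a(k)+\frac12\int_0^{2\pi}b^2\,\dd\theta.
\]
This is the computation behind Holditch's theorem. The same identity holds with $c$
in place of $b$.

The vector $z_+-z_-=(b+c)e^\perp$ belongs to $D-D$. If $\rho$ is the radial
function of $D-D$, then $b^2+c^2\leq(b+c)^2\leq\rho(e^\perp)^2$. Adding the two
identities,
\[
2a(k)\geq2|D|-\frac12\int_0^{2\pi}\rho^2\,\dd\theta=2|D|-|D-D|\geq-4|D|.\qedhere
\]
\end{proof}

To reach this situation we look at $\Hy^3$ from a point at infinity $\xi\in\Sp^2$.
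The central projection from $\xi$ onto the euclidean plane $\xi^\perp$ is
\[
\pi_\xi(x)=\frac{x-(x\cdot\xi)\,\xi}{1-x\cdot\xi}.
\]
It is a projective map, so it sends convex subsets of $B$ to convex sets. For a
unit vector $e\in\xi^\perp$, the preimage of the line $y\cdot e=s$ is the plane
$x\cdot(e+s\xi)=s$. As $s$ varies, these planes form a light-like line of
$\Lambda^3$.

Let $h$ be a support function with envelope in $C$, smooth away from the origin.
Since $|\nabla h|<1$, the equation
\begin{equation}\label{shadow}
h(e+s\xi)=s
\end{equation}
has a unique solution $s=h_\xi(e)$ for each non-zero $e\in\xi^\perp$, and this
solution is smooth. Differentiating \eqref{shadow} gives
\begin{equation}\label{shadowgrad}
\nabla h_\xi(e)=\pi_\xi\big(\nabla h(e+s\xi)\big).
\end{equation}
Thus $h_\xi$, restricted to the unit circle of $\xi^\perp$, defines a family of
lines whose envelope lies in $\pi_\xi(C)$.

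The second lemma takes the place of the Gauss--Bonnet formula. It is a formula of
Cauchy--Crofton type, of the kind studied in \cite{So,ST}. We prove it directly.

\begin{lemma}\label{cauchy}
For $h$ as above,
\[
\AAA(h)=4\pi+\frac1\pi\int_{\Sp^2}a(h_\xi)\,\dd\xi.
\]
\end{lemma}
\begin{proof}
To each orthonormal pair $(u,v)$ we associate the orthonormal pair
\[
e=\cos\psi\;u-\sin\psi\;v,\qquad \xi=\sin\psi\;u+\cos\psi\;v,\qquad\psi=\psi(u).
\]
Then $e+\tan\psi\;\xi=u/\cos\psi$, so $s=\tan\psi$ solves \eqref{shadow}. By the
uniqueness of the solution, $(u,v)\mapsto(\xi,e)$ is a bijection. Let
$n=u\times v=e\times\xi$, and write $\psi_v=\nabla\psi\cdot v$ and
$\psi_n=\nabla\psi\cdot n$.

If $\varphi$ and $\theta$ are the angular coordinates of $v$ and $e$, the two
natural measures are
\[
\dd u\,\dd\varphi=|(\dd u\cdot v)\wedge(\dd u\cdot n)\wedge(\dd v\cdot n)|,\qquad
\dd\xi\,\dd\theta=|(\dd e\cdot\xi)\wedge(\dd e\cdot n)\wedge(\dd\xi\cdot n)|.
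\]
The pair of forms $(\dd e\cdot n,\dd\xi\cdot n)$ is obtained from
$(\dd u\cdot n,\dd v\cdot n)$ by a rotation. Also
\[
\dd e\cdot\xi=\dd u\cdot v-\dd\psi=(1-\psi_v)\,\dd u\cdot v-\psi_n\,\dd u\cdot n.
\]
Hence $\dd\xi\,\dd\theta=(1-\psi_v)\,\dd u\,\dd\varphi$.

By \eqref{contact}, the point $x=\nabla h(u)$ satisfies $x\cdot n=\cos\psi\;\psi_n$
and $1-x\cdot\xi=\cos^2\psi\,(1-\psi_v)$. So \eqref{shadowgrad} gives
\[
h_\xi=\tan\psi,\qquad
\frac{\partial h_\xi}{\partial\theta}=\pm\frac{\psi_n}{\cos\psi\,(1-\psi_v)}.
\]
Put $q=|\nabla\psi|<1$, and measure $\varphi$ from the direction of $\nabla\psi$.
Then
\[
\int_{\Sp^2}a(h_\xi)\,\dd\xi=\frac12\int_{\Sp^2}\int_0^{2\pi}
\left(\tan^2\psi\,(1-q\cos\varphi)
-\frac{q^2\sin^2\varphi}{\cos^2\psi\,(1-q\cos\varphi)}\right)\dd\varphi\,\dd u.
\]
Since
\[
\int_0^{2\pi}\frac{q^2\sin^2\varphi}{1-q\cos\varphi}\,\dd\varphi
=2\pi\big(1-\sqrt{1-q^2}\big),
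\]
the right side equals
\[
\pi\int_{\Sp^2}\left(\frac{\sqrt{1-q^2}}{\cos^2\psi}-1\right)\dd u
=\pi\,(\AAA(h)-4\pi).\qedhere
\]
\end{proof}

Suppose $\partial C$ is smooth with $K>0$, and take $h=h_C$. Then $h_\xi$ is the
support function of $\pi_\xi(C)$, and $a(h_\xi)=|\pi_\xi(C)|$. Comparing with Lemma
\ref{convex} we find
\begin{equation}\label{shadows}
A(C)=\frac1\pi\int_{\Sp^2}|\pi_\xi(C)|\,\dd\xi.
\end{equation}
By continuity this holds for every compact convex $C\subset B$.

\begin{theorem}\label{graphs}
Every support function $h$ with envelope in $C$ satisfies
\[
\AAA(h)\geq4\pi-2A(C).
\]
Equality is attained when $C$ is a triangle.
\end{theorem}
\begin{proof}
If $h$ is smooth away from the origin, Lemmas \ref{plane} and \ref{cauchy} and
equation \eqref{shadows} give
\[
\AAA(h)\geq4\pi-\frac2\pi\int_{\Sp^2}|\pi_\xi(C)|\,\dd\xi=4\pi-2A(C).
\]
In general, let $m_\delta$ be a smooth probability measure on $SO(3)$, supported on
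rotations that move the points of $B$ by less than $\delta$. The function
$h^\delta(u)=\int h(Ru)\,\dd m_\delta(R)$ is homogeneous and smooth away from the
origin. Its gradient $\int R^{-1}\nabla h(Ru)\,\dd m_\delta(R)$ lies in the closed
euclidean $\delta$-neighbourhood $C_\delta$ of $C$, which is convex. Hence
$\AAA(h^\delta)\geq4\pi-2A(C_\delta)$ for small $\delta$. As $\delta\to0$ we have
$\nabla h^\delta\to\nabla h$ in $L^1(\Sp^2)$, so $\AAA(h^\delta)\to\AAA(h)$ by
\eqref{area}. This proves the inequality. The case of equality is \eqref{median}.
\end{proof}

\begin{remark}
The theorem contains an estimate for curves. Let $\sigma$ be a closed space-like
curve of length $\ell$ in $\Lambda^2$ which is a graph over the circle. Suppose the
corresponding lines of $\Hy^2$ have their envelope in a compact convex set $D$.
Extend the support function to $\R^3$, independently of the third coordinate. The
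new graph is the suspension of $\sigma$, with metric
$\dd\varphi^2+\cos^2\varphi\,\dd s^2$ and area $2\ell$. Therefore
\[
\ell\geq2\pi-2\area(D).
\]
For the curves with time-like curvature vector considered in \cite{LS11} one has
$\ell>2\pi$. The inequality above measures how much can be lost when the envelope
is allowed to have cusps.
\end{remark}

\section{Total absolute curvature}
Let $x:\Sigma\to B$ be an immersion of a closed connected surface, and let $C$ be
the convex hull of its image. Homology is taken with coefficients in
$\mathbb{Z}/2$, so that $H_1(\Sigma)$ has dimension $\beta$.

The Gauss image of the region $K<0$ is not a union of closed graphs in any evident
way. We extract such graphs from it by minimax. This device is borrowed from
symplectic geometry, where it is due to Chaperon, Sikorav and Viterbo (cf.\
\cite{Ch,Vi}).

\begin{proposition}\label{selector}
There are support functions $h_1,\dots,h_\beta$ with envelope in $C$ that have the
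following property. For almost every $u\in\Sp^2$, the function $f_u$ has distinct
saddles $p_1,\dots,p_\beta$ with $x(p_j)=\nabla h_j(u)$.
\end{proposition}
\begin{proof}
For $u\in\R^3$ and $t\in\R$, let $r_u(t)$ be the rank of the map
$H_1(\{f_u\leq t\})\to H_1(\Sigma)$. It is non-decreasing in $t$, and goes from $0$
to $\beta$. Define
\[
h_j(u)=\inf\{t:\ r_u(t)\geq j\},\qquad j=1,\dots,\beta.
\]
These functions are positively homogeneous. Comparing sublevel sets gives
\[
|h_j(u)-h_j(u')|\leq\max|f_u-f_{u'}|\leq|u-u'|,
\]
so they are Lipschitz.

Suppose $f_u$ is a Morse function. Then $r_u$ changes only at critical values, and
its jump at such a value is at most the number of saddles on that level. So we can
choose distinct saddles $p_1,\dots,p_\beta$ with $f_u(p_j)=h_j(u)$.

The set of these $u$ is a countable union of open sets on each of which the saddles
are finitely many smooth functions $p^i(u)$. The critical values
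$c_i(u)=x(p^i(u))\cdot u$ are smooth, and $\nabla c_i(u)=x(p^i(u))$. Two Lipschitz
functions have the same gradient at almost every point where they agree. Hence, for
almost every $u$ and for all $i,j$, the equality $h_j(u)=c_i(u)$ implies
$\nabla h_j(u)=x(p^i(u))$. This gives $\nabla h_j(u)=x(p_j)\in C$ for almost every
$u\in\R^3$ and, by homogeneity, for almost every $u\in\Sp^2$.
\end{proof}

\begin{theorem}\label{main}
Let $\Sigma$ be a closed connected surface immersed in $\Hy^3$, with convex hull
$C$, and put $A=A(C)$. Then
\[
\int_\Sigma K^+\geq4\pi+A,\qquad\qquad\int_\Sigma K^-\geq\beta\,(2\pi-A).
\]
In particular
\begin{equation}\label{final}
\int_\Sigma|K|\geq4\pi+A+\beta\max(2\pi-A,0).
\end{equation}
Conversely, given $g\geq1$ and $A>0$, there are embedded surfaces of genus $g$ for
which $A(C)$ tends to $A$ and the total absolute curvature tends to the right side
of \eqref{final}, with $\beta=2g$.
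\end{theorem}
\begin{proof}
For almost every $u$, the function $f_u$ attains its maximum over the point
$\nabla h_C(u)$, and its minimum over $\nabla h_C(-u)$. By Lemmas \ref{count} and
\ref{convex},
\[
2\int_\Sigma K^+\geq2\AAA(h_C)=2(4\pi+A).
\]
By Lemma \ref{count}, Proposition \ref{selector} and Theorem \ref{graphs},
\[
2\int_\Sigma K^-\geq\sum_{j=1}^\beta\AAA(h_j)\geq\beta\,(4\pi-2A).
\]
Together with $K^-\geq0$, these give \eqref{final}.

For the converse we use Proposition \ref{folded}. If $A<2\pi$, take for $P=T$ a
triangle of area $A/2$. The limit value is then $4\pi+A+2g(2\pi-A)$. If
$A\geq2\pi$, start with an ideal triangle. Form its convex hull with finitely many
points, finite or ideal, lying beyond one of its sides, so as to get a polygon of
area $A/2$. Shrinking both figures slightly by a homothety of $B$ gives an
admissible pair $T\subset P$. Here $\area(T)$ is as close to $\pi$, and $\area(P)$
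as close to $A/2$, as we wish. So the limit value is as close as we wish to
$4\pi+A$.
\end{proof}

\begin{corollary}\label{sixpi}
A closed connected surface immersed in $\Hy^3$ with $\int|K|<6\pi$ is a sphere. For
every $g\geq1$, the infimum of $\int|K|$ over closed orientable surfaces of genus
$g$, either immersed or embedded, is $6\pi$. It is not attained.
\end{corollary}
\begin{proof}
Let $\beta\geq1$. If $A<2\pi$, the right side of \eqref{final} is
$6\pi+(\beta-1)(2\pi-A)$. This is at least $6\pi$, and is bigger when $\beta\geq2$.
If $A\geq2\pi$, then $\int K^+\geq6\pi$. Also $\int K^->0$, because the Morse height
functions have saddles. Finally, the value $6\pi$ is approached by taking $A=2\pi$
in Theorem \ref{main}.
\end{proof}

Thus the euclidean inequality \eqref{cl} holds in $\Hy^3$ for the sphere and the
projective plane, and fails for every orientable surface of positive genus. We have
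not examined whether \eqref{final} is sharp for non-orientable surfaces.

\bigskip
Our argument is confined to $\Hy^3$, since Lemma \ref{cauchy} depends on the
dimension. This leaves a natural question. Chern and Lashof \cite{CL} proved that a
closed connected submanifold of $\R^n$ is homeomorphic to a sphere if its total
absolute curvature is less than $3/2$ times that of a round sphere. Does the same
numerical bound force a closed connected submanifold of $\Hy^n$ to be a sphere when
$n\geq4$?

\end{document}
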